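# Monadic Fixpoint Alternation on Finite Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the alternation of least and greatest fixpoints in monadic least fixpoint logic (MLFP). We prove that the alternation hierarchy of MLFP is strict on finite graphs, answering a question of Schweikardt. The lower bound allows arbitrary first-order quantification, parameters and simultaneous fixpoints, while the separating formulas can be taken from the modal μ-calculus. The proof combines two level-preserving reductions: (i) from MLFP on random covers of threshold structures to a μ-calculus on the structures themselves, and (ii) from this μ-calculus to bounded-depth circuits. We deduce that the alternation hierarchy of parameter-free least fixpoint logic is strict on finite structures for every bound $k\ge1$ on the arity, and for every bound $k\ge2$ on the number of variables.

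**Keywords.** Fixpoint logic, Alternation hierarchy, Finite model theory, μ-calculus, Bounded-depth circuits

## 1 Introduction

A standard way to add recursion to a logic is to close it under least and greatest fixpoints. The complexity of a recursive definition is then measured by its *alternation*, the number of switches between mutually dependent fixpoints of the two kinds. In the modal μ-calculus, every additional alternation increases the expressive power [6, 15, 2]. This is proved on infinite structures, and it carries over to finite ones by the finite model property.

First-order least fixpoint logic (LFP) behaves differently. By Immerman's theorem [13], on finite structures every LFP formula is equivalent to one with a single least fixpoint. However, the translation compares the stages of inductions, and it does so with relations of larger arity.

Between these two logics lies *monadic least fixpoint logic* (MLFP). As in the μ-calculus, its fixpoints are sets. As in LFP, it has unrestricted first-order quantification, and its fixpoints may depend on first-order *parameters*. Neither argument above applies: MLFP lacks the finite model property, and Immerman's translation does not stay within it. Schweikardt [19] raised the following question: *Does the alternation hierarchy of the μ-calculus have an analogue for MLFP on finite structures?* We prove that it does.

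**Contributions.** Write $\Sigma_d$ and $\Pi_d$ for the levels of the alternation hierarchy. For every $d\ge1$, we give a $\Sigma_d$ sentence of MLFP that is not equivalent to any $\Pi_d$ sentence of MLFP on finite undirected graphs (Theorem 17). On directed graphs, the sentence can be chosen to say that a formula of the modal μ-calculus holds at every vertex. Thus first-order quantifiers and parameters cannot in general replace even one fixpoint alternation.

The main step is a class of finite structures on which MLFP collapses, level by level, to a μ-calculus (Theorem 9). These structures encode bit strings, and a formula of level $d$ can be evaluated from the string by a polynomial-size circuit with $d$ unbounded layers (Theorem 12). The result then follows from Sipser's depth hierarchy [20].

We also treat higher arities. For parameter-free LFP, the hierarchy is strict on finite structures when the arity is at most $k$, and when the number of variables is at most $k+1$, for each $k\ge1$ (Theorem 20). So any parameter-free version of Immerman's collapse has to increase both the arity and the number of variables.

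**Related work.** The alternation hierarchy was introduced for fixpoint terms by Niwiński [18]. Its strictness for the μ-calculus is due to Bradfield [6]; see Lenzi [15] for a related independent result and Arnold [2] for binary trees. On several restricted classes of graphs it collapses [11].

For MLFP without parameters, the first level can be handled by classical tools. Its $\Pi_1$ sentences are in monadic NP, which does not contain directed reachability [1]. With parameters, fixpoints can no longer be moved outside first-order quantifiers. Matz, Schweikardt and Thomas [17] proved that the quantifier alternation hierarchy of monadic second-order logic is strict on finite graphs. Its levels are not closed under first-order quantification, and none of them contains MLFP [19]. Grohe [9] proved that the *arity* hierarchy of LFP is strict on finite graphs.

Several of our ingredients are classical. Eliminating quantifiers and fixpoints by extension properties of random structures goes back to the zero-one laws [8, 5]. In our structures the fixpoints survive, and only their parameters are eliminated. And-or trees were used to separate levels of first-order logic [7, 20] and of stratified logic programs [14].

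**Organization.** Section 2 fixes the definitions and Section 3 outlines the proof. Sections 4 and 5 give the two reductions, and Section 6 constructs the separating formulas. We transfer the result to graphs in Section 7 and to higher arities in Section 8. Section 9 lists open problems.

## 2 Preliminaries

All structures are finite, non-empty and relational, and equivalence always means equivalence on finite structures. We write $[n]$ for $\{1,\dots,n\}$.

### 2.1 LFP and MLFP

A *literal* is $\top$, $\bot$, an atom $R(\bar u)$ or $u=v$, or the negation of such an atom. The formulas of LFP, in negation normal form, are given by
$$\varphi ::= \text{literal}\mid X(\bar u)\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\exists x\,\varphi\mid\forall x\,\varphi\mid[\sigma_i\,(X_j\bar x_j\leftarrow\varphi_j)_{j\in J}](\bar u).$$
Here $\sigma\in\{\mu,\nu\}$, the set $J$ is finite, $i\in J$, the $X_j$ are distinct relation variables, and each $\bar x_j$ is a tuple of distinct variables. The last formula says that $\bar u$ lies in the $i$-th component of the least ($\mu$) or greatest ($\nu$) solution of the equations $X_j=\{\bar x_j:\varphi_j\}$.

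A free first-order variable of $\varphi_j$ outside $\bar x_j$ is a *parameter*. A formula is *parameter-free* if none of its fixpoints has parameters. Its *arity* is the largest arity of its relation variables. MLFP is the fragment in which all relation variables are unary; parameters are allowed. We write $\mathrm{LFP}^k$ for the parameter-free formulas with at most $k$ first-order variables.

**Definition 1.** A formula is in $\Sigma_d$ if, after renaming bound variables, its relation variables can be given *ranks* in $[d]$ so that every fixpoint subformula satisfies the following.

- **(R1)** The variables it binds have a common rank $e$, called its rank. It is a $\mu$-formula if $d-e$ is even, and a $\nu$-formula otherwise.
- **(R2)** Its free relation variables have rank at least $e$.

The class $\Pi_d$ is defined by exchanging $\mu$ and $\nu$.

We have $\Sigma_d\cup\Pi_d\subseteq\Sigma_{d+1}\cap\Pi_{d+1}$, and negation exchanges $\Sigma_d$ and $\Pi_d$ sentences. Hence the hierarchy is strict if, for each $d$, some $\Sigma_d$ sentence has no equivalent in $\Pi_d$.

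**Remark 2.** Definition 1 counts only alternations between dependent fixpoints, as in [18]. Counting all syntactic alternations gives smaller classes. Our separating formulas have just $d$ fixpoint operators, so the results hold for either convention.

We will use that (R1) and (R2) are preserved when a variable of rank $e$ is replaced, avoiding capture, by a formula that satisfies them and whose free relation variables have rank at least $e$. We also need a standard identity of fixpoint calculus (cf. [3]).

**Lemma 3.** *Let $\mathcal P,\mathcal Q$ be finite lattices, and let $\Psi:\mathcal P\times\mathcal Q\to\mathcal P$ and $\kappa:\mathcal P\to\mathcal Q$ be monotone. Let $S^*$ be the least fixpoint of $S\mapsto\Psi(S,\kappa(S))$. For $C\in\mathcal Q$, let $S^C$ be the least fixpoint of $S\mapsto\Psi(S,C)$. Then $S^*=S^{\kappa(S^*)}$, and $\kappa(S^*)$ is the least fixpoint of the monotone map $C\mapsto\kappa(S^C)$. The same holds with greatest fixpoints throughout.*

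*Proof.* Put $S'=S^{\kappa(S^*)}$. Since $S^*$ is a fixpoint of $\Psi(\cdot,\kappa(S^*))$, we have $S'\le S^*$. Then $\Psi(S',\kappa(S'))\le\Psi(S',\kappa(S^*))=S'$, so $S^*\le S'$. This proves the first claim and shows that $\kappa(S^*)$ is a fixpoint of $C\mapsto\kappa(S^C)$.

If $C=\kappa(S^C)$, then $\Psi(S^C,\kappa(S^C))=S^C$. Hence $S^*\le S^C$ and $\kappa(S^*)\le C$. For greatest fixpoints, reverse both orders. ∎

### 2.2 The μ-Calculus

Over a vocabulary of binary relations, a *program* $\alpha$ is a relation name $R$, its converse $R^-$, or the universal relation $\mathsf U$. The formulas of $L_\mu^+$ are given by
$$\psi::=\top\mid\bot\mid Z\mid\psi\wedge\psi\mid\psi\vee\psi\mid\langle\alpha\rangle\psi\mid[\alpha]\psi\mid\sigma_i\,(Z_j\leftarrow\psi_j)_{j\in J}.$$
For a single equation we write $\sigma Z.\psi$. Given a structure $\mathbb B$ and a valuation $V$ of the variables by sets, $\psi$ denotes a set $\llbracket\psi\rrbracket^{\mathbb B}_V$ in the usual way. This set is monotone in $V$.

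The *modal μ-calculus* is the fragment without $R^-$ and $\mathsf U$. The levels $\Sigma_d$ and $\Pi_d$ are defined as in Definition 1. The standard translation turns $\psi$ into a parameter-free MLFP formula $\psi(x)$ of the same level.

### 2.3 Circuits

All Boolean functions below have at least two inputs. A set $\mathcal F$ of Boolean functions is in $\mathrm{OR}_e$ if there is a constant $c$ such that every $f\in\mathcal F$ with $N$ inputs is computed by a tree of the following form.

- It has $e$ alternating layers of OR and AND gates, with OR at the root.
- Each gate has between $1$ and $N^c$ children.
- Each leaf is an arbitrary function of at most $c$ input bits.

The class $\mathrm{AND}_e$ is defined with AND at the root. Padding, merging gates and distributivity give the following facts.

- **(C1)** $\mathrm{OR}_e\cup\mathrm{AND}_e\subseteq\mathrm{OR}_{e+1}\cap\mathrm{AND}_{e+1}$.
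- **(C2)** Both classes are closed under conjunctions and disjunctions of boundedly many functions.
- **(C3)** For $e\ge1$, $\mathrm{OR}_e$ is closed under disjunctions of polynomially many functions, and $\mathrm{AND}_e$ under such conjunctions.

In (C2) and (C3), the functions being combined come from one set in the class.

**Proposition 4** ([20]; see also [12]). *For every $D$, some family of Boolean functions has polynomial-size unbounded fan-in circuits of constant depth, but no such circuits of depth $D$.*

Let $T_{d,n}$ be the function of $n^d$ bits computed by the complete $n$-ary tree with $d$ alternating layers and AND at the root. Its leaves are the input bits, in order.

**Corollary 5.** *For every $d\ge1$, the set $\{T_{d,n}:n\ge2\}$ is not in $\mathrm{OR}_d$.*

*Proof.* Suppose it is. By duplicating children, each member of a set in $\mathrm{AND}_d$ is obtained from $T_{d,N^c}$ by substituting functions of at most $c$ bits for the inputs. Thus $\mathrm{AND}_d\subseteq\mathrm{OR}_d$, and by negation the two classes are equal. By (C3) and induction, $\mathrm{OR}_e=\mathrm{AND}_e=\mathrm{OR}_d$ for all $e\ge d$.

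Every family with polynomial-size constant-depth circuits lies in some $\mathrm{OR}_e$. It therefore has polynomial-size circuits of depth $d+2$, contradicting Proposition 4. ∎

## 3 Strictness for MLFP: Proof Approach

A greatest fixpoint is an existential quantifier over sets, and a least fixpoint is a universal one. If only polynomially many sets are relevant, these quantifiers become OR and AND gates of polynomial fan-in. The difficulty is that first-order quantifiers normally cost circuit layers too, and a $\Pi_d$ formula may alternate them freely. We need structures on which fixpoints can scan a long string, while first-order quantifiers cannot search through it.

We start from a structure on $\{0,\dots,M\}$ in which larger elements have more neighbours. We then replace each element by many copies and keep each edge between copies with probability $1/2$. We call the original element the *level* of its copies.

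Suppose that a formula asks for an element with its level in a set $S$ and with prescribed edges to some given elements. If any level in $S$ permits these edges, then $\max S$ does. By randomness, some copy of $\max S$ has exactly the prescribed edges. The request thus splits into one modal condition for each given element. It follows that a fixpoint depends on its parameters only through atomic relations and boundedly many truth values, and Lemma 3 removes this dependence.

What remains is a μ-calculus formula evaluated on the levels. There a modality inspects a single level, and every fixpoint is a union of boundedly many intervals. This gives the circuits. Conversely, a least fixpoint can move a threshold to the right until it meets a false bit, and a greatest fixpoint can move it to the left until it meets a true bit. Nesting $d$ such scans evaluates $T_{d,n}$.

## 4 Reduction to the μ-Calculus

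In this section and the next, the vocabulary consists of $m$ binary relations.

**Definition 6.** A *threshold structure* $\mathbb B$ has a universe $L=\{0,\dots,M\}$, and each of its relations is upward closed: if $(a,b)\in R^{\mathbb B}$, $a\le a'$ and $b\le b'$, then $(a',b')\in R^{\mathbb B}$.

These are Ferrers relations [16] with a common order. For a program $\alpha$ and $\ell\in L$, put $\alpha^{\mathbb B}[\ell]=\{a:(a,\ell)\in\alpha^{\mathbb B}\}$. This is a final segment of $L$, and it grows with $\ell$. Hence
$$\langle\alpha\rangle S=\alpha^{\mathbb B}[\max S]\qquad\text{for every non-empty }S\subseteq L.\tag{1}$$

**Definition 7.** An *$r$-generic cover* of $\mathbb B$ is a structure $\mathbb A$ with a map $\lambda:A\to L$ satisfying the following.

- **(G1)** If $(a,b)\in R^{\mathbb A}$, then $a\ne b$ and $(\lambda a,\lambda b)\in R^{\mathbb B}$.
- **(G2)** Let $P\subseteq A$ with $|P|\le r$, and let $\ell\in L$. For each $R$, let $I_R\subseteq\{p\in P:(\lambda p,\ell)\in R^{\mathbb B}\}$ and $O_R\subseteq\{p\in P:(\ell,\lambda p)\in R^{\mathbb B}\}$. Then there is $a\in A\setminus P$ with $\lambda a=\ell$ such that, for each $R$, the $R$-predecessors of $a$ in $P$ are exactly $I_R$ and its $R$-successors in $P$ are exactly $O_R$.

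**Lemma 8.** *Let $r\ge1$. Every threshold structure $\mathbb B$ has a finite $r$-generic cover. In every such cover, $\lambda$ is onto and $\llbracket\psi\rrbracket^{\mathbb A}=\lambda^{-1}\llbracket\psi\rrbracket^{\mathbb B}$ for all closed $\psi\in L_\mu^+$.*

*Proof.* Let $A=L\times[K]$, with $\lambda$ the first projection. Put each pair permitted by (G1) into $R^{\mathbb A}$ independently with probability $1/2$. There are at most $(|A|+1)^r|L|4^{mr}$ instances of (G2). For each instance, at least $K-r$ candidates $a$ succeed independently, each with probability at least $4^{-mr}$. So the probability that some instance fails tends to $0$ as $K$ grows.

By (G2) with $P=\emptyset$, the map $\lambda$ is onto. By (G1) and (G2) with $|P|\le1$, the map $\lambda^{-1}$ commutes with all modalities. It also commutes with unions and intersections, and hence with fixpoint iteration. ∎

**Theorem 9.** *For every $\Pi_d$ sentence $\varphi$ of MLFP there are $r\ge1$ and a closed $\Pi_d$ formula $\psi$ of $L_\mu^+$ such that, for every threshold structure $\mathbb B$ and every $r$-generic cover $\mathbb A$ of $\mathbb B$,*
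$$\mathbb A\models\varphi\iff\llbracket\psi\rrbracket^{\mathbb B}=L.$$

*Proof.* Rename variables so that different operators bind different variables, and all equations of one system bind the same first-order variable. Fix a ranking of $\varphi$ and an unused variable $x_0$. The *context* of a subformula occurrence is the tuple consisting of $x_0$ and the first-order variables in whose scope it lies. Let $r$ bound the lengths of all contexts.

A *type* over a tuple $\bar x$ is a conjunction that contains each atom over $\bar x$ or its negation, and that is satisfiable in a structure with irreflexive relations. Every tuple $\bar a$ in a cover satisfies exactly one type, $\mathrm{tp}(\bar a)$.

We represent a set variable $X$ by several sets of levels. Let $\bar y_X$ be the context of the fixpoint formula that binds $X$. For each type $\tau(\bar y_X,x)$, take a modal variable $Z_{X,\tau}$ with the rank of $X$. Given a valuation $V$ of these variables in $\mathbb B$ and an assignment $s$ in $\mathbb A$, we interpret $X$ as
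$$\{a\in A:\lambda a\in V(Z_{X,\mathrm{tp}(s(\bar y_X),a)})\}.\tag{2}$$

A *normal form* over $\bar x$ is a positive Boolean combination of literals over $\bar x$ and of expressions $\psi@u$, where $\psi\in L_\mu^+$ and $u\in\bar x$. The expression $\psi@u$ holds if $\lambda(s(u))\in\llbracket\psi\rrbracket^{\mathbb B}_V$.

For each subformula $\chi$ with context $\bar x$, we construct a normal form $\chi^*$ over $\bar x$ with two properties.

- **(a)** For all $\mathbb B,\mathbb A,V,s$, the formula $\chi$ holds under the interpretation (2) iff $\chi^*$ holds.
- **(b)** The modal formulas in $\chi^*$ satisfy (R1) and (R2) for $\Pi_d$. Their free variables are of the form $Z_{X,\tau}$ with $X$ free in $\chi$.

*Literals, $\wedge$ and $\vee$.* These are translated as themselves.

*Case $X(u)$.* Take $\bigvee_\tau\big(\tau(\bar y_X,u)\wedge Z_{X,\tau}@u\big)$.

*Case $\exists z\,\chi$.* Write $\chi^*$ as a disjunction of formulas $\theta\wedge\tau(\bar x,z)\wedge\psi@z$, where $\tau$ is a type and $\theta$ is a normal form over $\bar x$. It suffices to translate $\exists z\,(\tau\wedge\psi@z)$. If $\tau$ contains $z=u$ for some $u\in\bar x$, substitute $u$ for $z$. Otherwise let $\tau_0$ be the restriction of $\tau$ to $\bar x$, and take
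$$\tau_0\ \wedge\ (\langle\mathsf U\rangle\psi)@x_0\ \wedge\bigwedge_{R(u,z)\in\tau}(\langle R\rangle\psi)@u\ \wedge\bigwedge_{R(z,u)\in\tau}(\langle R^-\rangle\psi)@u.\tag{3}$$
The conjunctions range over the unnegated atoms of $\tau$.

By (G1), $\exists z\,(\tau\wedge\psi@z)$ implies (3). Conversely, assume (3). Then $\llbracket\psi\rrbracket_V$ is non-empty; let $\ell$ be its maximum. Let $P$ be the set of values of $\bar x$, and put
$$I_R=\{s(u):R(u,z)\in\tau\},\qquad O_R=\{s(u):R(z,u)\in\tau\}.$$
By (1), these sets meet the hypotheses of (G2). Since $\tau$ is satisfiable and $\tau_0$ holds, $\tau$ makes the same demands on variables that have the same value. So the element given by (G2) satisfies $\tau\wedge\psi@z$.

*Case $\forall z\,\chi$.* Write $\chi^*$ as a conjunction of formulas $\theta\vee\neg\tau\vee\psi@z$. The equivalences of the previous case hold for any subset of $L$ in place of $\llbracket\psi\rrbracket_V$. Apply them to its complement and negate. This yields either a substitution instance or the dual of (3), with boxes and disjunctions. In both, $\psi$ occurs positively.

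*Case $\chi=[\sigma_i\,(X_jx\leftarrow\varphi_j)_{j\in J}](u)$.* Let $\bar Z$ be the tuple of all $Z_{X_j,\tau}$. List as $\beta_1@y_1,\dots,\beta_q@y_q$ all expressions in the $\varphi_j^*$ that are located at a variable other than $x$. We call them *tests*. Note that the $\beta_h$ may contain $\bar Z$.

For $C\subseteq[q]$, $j\in J$ and a type $\tau(\bar x,x)$, obtain a modal formula $\psi^C_{j,\tau}$ from $\varphi_j^*$ as follows:

- replace each literal by its truth value under $\tau$;
- replace the $h$-th test by $\top$ if $h\in C$, and by $\bot$ otherwise;
- replace each $\psi@x$ by $\psi$.

Let $\eta^C_{j,\tau}$ be the formula for the component $(j,\tau)$ of the $\sigma$-fixpoint of the system $(Z_{X_j,\tau}\leftarrow\psi^C_{j,\tau})_{j,\tau}$. Let $\beta_h^C$ result from $\beta_h$ by substituting $\bar\eta^C$ for $\bar Z$. Put $\gamma_h^0=\bot$ if $\sigma=\mu$ and $\gamma_h^0=\top$ if $\sigma=\nu$, and define
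$$\gamma_h^{t+1}=\bigvee_{C\subseteq[q]}\Big(\bigwedge_{g\in C}\gamma_g^t\ \wedge\ \beta_h^C@y_h\Big),\qquad
\chi^*=\bigvee_{C,\tau}\Big(\bigwedge_{g\in C}\gamma_g^q\ \wedge\ \tau(\bar x,u)\ \wedge\ \eta^C_{i,\tau}@u\Big).$$
The new fixpoints have the kind and rank of $\chi$, and their free variables have at least this rank. Hence (b) holds.

For (a), fix $V$ and $s$. For a tuple $S=(S_{j,\tau})$ of subsets of $L$, put
$$\begin{aligned}
\Psi(S,C)&=\big(\llbracket\psi^C_{j,\tau}\rrbracket_{V[S/\bar Z]}\big)_{j,\tau},\\
\kappa(S)&=\{h\in[q]:\lambda(s(y_h))\in\llbracket\beta_h\rrbracket_{V[S/\bar Z]}\},\\
\Delta(S)&=\big(\{a\in A:\lambda a\in S_{j,\mathrm{tp}(s(\bar x),a)}\}\big)_{j}.
\end{aligned}$$
The maps $\Psi$ and $\kappa$ are monotone. Let $\Phi$ be the operator defined on $\mathbb A$ by the $\varphi_j$. The induction hypothesis says that
$$\Phi(\Delta(S))=\Delta\big(\Psi(S,\kappa(S))\big).$$
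Moreover, $\Delta$ preserves the least and the greatest tuple. Comparing the iterations stage by stage, the $\sigma$-fixpoint of $\Phi$ is $\Delta(S^*)$, in the notation of Lemma 3.

By that lemma, $S^*=S^{C_q}$, where $C_0$ is $\emptyset$ or $[q]$ according to $\sigma$, and $C_{t+1}=\kappa(S^{C_t})$. Here $q$ steps suffice because the $C_t$ form a chain of subsets of $[q]$.

The tuple $\bar\eta^C$ denotes $S^C$, so $\beta_h^C@y_h$ holds iff $h\in\kappa(S^C)$. Since $S^C$ is monotone in $C$, induction on $t$ shows that $\gamma_h^t$ holds iff $h\in C_t$. For the same reason, $\chi^*$ holds iff $s(u)$ lies in the $i$-th component of $\Delta(S^{C_q})$. This proves (a).

Finally, $\varphi^*$ is a normal form over $x_0$ with closed modal formulas. By (G1), its literals have fixed truth values, so it is equivalent to a single expression $\psi@x_0$. As $\lambda$ is onto, $\llbracket\psi\rrbracket^{\mathbb B}$ is $L$ if $\mathbb A\models\varphi$, and is empty otherwise. ∎

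## 5 Reduction to Circuits

A *break* of $S\subseteq L$ is an element $a<M$ such that exactly one of $a,a+1$ is in $S$. A set is *$k$-simple* if it has at most $k$ breaks. A tuple or valuation is $k$-simple if all its sets are. There are at most $2|L|^k$ such sets.

The next lemma bounds the sets over which a fixpoint has to quantify. Its proof follows the usual removal of unguarded variables [4].

**Lemma 10.** *For every $\psi\in L_\mu^+$ and every $k$ there is $k'\ge k$ such that, on every threshold structure, $\llbracket\psi\rrbracket_V$ is $k'$-simple whenever $V$ is $k$-simple.*

*Proof.* We show that
$$\llbracket\psi\rrbracket_V=\theta_\psi\big(V,F_1(V),\dots,F_q(V)\big),$$
where $\theta_\psi$ is an expression in $\cup,\cap,\emptyset,L$ that depends only on $\psi$, and each $F_h$ is a monotone map whose values are initial or final segments of $L$. The maps may depend on the structure. This suffices, because a segment has at most one break, and unions and intersections create no new breaks.

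Variables, constants, $\wedge$ and $\vee$ are immediate. By (1), $\langle\alpha\rangle\psi$ always denotes a final segment and $[\alpha]\psi$ an initial one, so we use the formula itself as $F_1$.

Consider $\sigma_i(Z_j\leftarrow\psi_j)_{j\in J}$, and let $\bar F$ list the maps for all the $\psi_j$. Apply Lemma 3 to
$$\Psi(S,C)=\big(\theta_{\psi_j}(V[S/\bar Z],C)\big)_j,\qquad\kappa(S)=\bar F(V[S/\bar Z]).$$
The operator $\Psi(\cdot,C)$ acts on each element of $L$ separately, so its iteration is stable after $|J|$ steps. Thus the components of $S^C$ are given by fixed expressions in $V$ and $C$. Now $S^*=S^{\kappa(S^*)}$, and the components of $\kappa(S^*)$ are segments that depend monotonically on $V$. We take them as the new maps. ∎

**Definition 11.** A *local family* provides, for some lengths $N\ge2$, a threshold structure $\mathbb B_w$ for each $w\in\{0,1\}^N$, all with the same universe $L_N$. We require a constant $c$ such that $|L_N|\le N^c$ and, for every program $\alpha$ and every $\ell\in L_N$, the map $w\mapsto\alpha^{\mathbb B_w}[\ell]$ depends on at most $c$ bits.

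**Theorem 12.** *Let $(\mathbb B_w)$ be a local family and let $\psi$ be a closed $\Pi_d$ formula of $L_\mu^+$. The set of Boolean functions that test whether $\llbracket\psi\rrbracket^{\mathbb B_w}=L_N$, one for each $N$, is in $\mathrm{OR}_d$.*

*Proof.* For a formula $\psi$, possibly with free variables, let $\mathcal F(\psi,k)$ be the set of all Boolean functions of $w$ that test whether
$$\llbracket\psi\rrbracket^{\mathbb B_w}_V\in\mathcal K.$$
Here $V$ is a $k$-simple valuation and $\mathcal K$ is a family of subsets of $L_N$ closed under supersets. Neither depends on $w$. For a fixed set $S$, the conditions $S\subseteq\llbracket\psi\rrbracket_V$ and $\llbracket\psi\rrbracket_V\not\subseteq S$ are both of this form.

Let $\mathcal C_e$ be $\mathrm{OR}_e$ if $d-e$ is even, and $\mathrm{AND}_e$ otherwise. We prove the following claim by induction on $e\le d$, and for fixed $e$ on the size of $\psi$:

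> If $\psi$ has a $\Pi_d$ ranking in which all fixpoint subformulas have rank at most $e$, then $\mathcal F(\psi,k)\in\mathcal C_e$ for every $k$.

The theorem is the case $e=d$ and $\mathcal K=\{L_N\}$.

*Case $e=0$.* There are no fixpoints, and we show that the set $\llbracket\psi\rrbracket_V^{\mathbb B_w}$ depends on boundedly many bits. Only modalities need an argument. If a set depends on $b$ bits, it takes at most $2^b$ values. By (1) and locality, its image under $\langle\alpha\rangle$ depends on at most $b+c2^b$ bits. Boxes follow by complementation.

*Case $\psi=\sigma_i(Z_j\leftarrow\psi_j)_{j\in J}$ of rank $e$.* By Lemma 10, all components of the fixpoint are $k'$-simple, for a constant $k'\ge k$. Let $S$ range over the polynomially many $k'$-simple tuples. By the Knaster–Tarski theorem, $\llbracket\psi\rrbracket_V\in\mathcal K$ is equivalent to
$$\bigvee_{S:\,S_i\in\mathcal K}\ \bigwedge_{j\in J}\ S_j\subseteq\llbracket\psi_j\rrbracket_{V[S/\bar Z]}\qquad\text{if }\sigma=\nu,$$
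$$\bigwedge_{S:\,S_i\notin\mathcal K}\ \bigvee_{j\in J}\ \llbracket\psi_j\rrbracket_{V[S/\bar Z]}\not\subseteq S_j\qquad\text{if }\sigma=\mu.$$
By (R1), the outer connective is the root gate of $\mathcal C_e$. The claim follows from the induction hypothesis for the $\psi_j$, together with (C2) and (C3).

*Otherwise.* Let $\chi_1,\dots,\chi_p$ be the maximal occurrences in $\psi$ of fixpoint formulas of rank $e$. All fixpoints above them have smaller rank, so by (R2) they bind no free variable of any $\chi_h$. Hence $\psi=\psi_0[\bar\chi/\bar Y]$, where $\bar Y$ are fresh variables of rank $e$ and all fixpoints of $\psi_0$ have rank less than $e$.

Choose $k'$ by Lemma 10 for all the $\chi_h$, and let $S$ range over the $k'$-simple $p$-tuples. By monotonicity, $\llbracket\psi\rrbracket_V\in\mathcal K$ is equivalent to each of
$$\bigvee_S\Big(\llbracket\psi_0\rrbracket_{V[S/\bar Y]}\in\mathcal K\ \wedge\ \bigwedge_hS_h\subseteq\llbracket\chi_h\rrbracket_V\Big),$$
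$$\bigwedge_S\Big(\llbracket\psi_0\rrbracket_{V[S/\bar Y]}\in\mathcal K\ \vee\ \bigvee_h\llbracket\chi_h\rrbracket_V\not\subseteq S_h\Big).$$
Use the one whose outer connective is the root gate of $\mathcal C_e$. The conditions on $\psi_0$ are in $\mathcal C_{e-1}$, and those on the $\chi_h$ are in $\mathcal C_e$. We conclude by (C1)–(C3). ∎

## 6 The Separating Formulas

Fix $d\ge1$. Let $n\ge2$, $N=n^d$, $M=2N$ and $w=w_0\dots w_{N-1}$. For $0\le j\le d$, put $b_j=2n^j$. A *$j$-block* is an interval of $L=\{0,\dots,M\}$ between two consecutive multiples of $b_j$.

From left to right, the $j$-blocks correspond to the nodes of height $j$ in the tree of $T_{d,n}$. A block is *true* if its node evaluates to $1$ on $w$. For $j\ge1$, these nodes are AND gates exactly when $d-j$ is even.

We use the following non-decreasing maps on $L$:

- the identity $\mathsf{id}$;
- $\mathsf{succ}(t)=\min(t+1,M)$ and $\mathsf{pred}(t)=\max(t-1,0)$;
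- for $j\in[d]$, the maps $\mathsf{lo}_j$ and $\mathsf{hi}_j$ that round down and up to a multiple of $b_j$;
- the map $\mathsf{in}$, given by $\mathsf{in}(2i)=2i$ and $\mathsf{in}(2i+1)=2i+2w_i$.

For each such map $f$, the threshold structure $\mathbb B_w$ has a relation
$$R_f=\{(a,b):a+f(b)\ge M\}.$$
The vocabulary depends only on $d$.

This family is local. Only $R_{\mathsf{in}}$ depends on $w$, and $R_{\mathsf{in}}[\ell]$ is determined by $\mathsf{in}(\ell)$, which depends on at most one bit. Further, $R^-_{\mathsf{in}}[\ell]=\{b:\mathsf{in}(b)\ge M-\ell\}$. Since $|\mathsf{in}(b)-b|\le1$, only the membership of $M-\ell-1$ and $M-\ell$ in this set can depend on $w$.

Write ${\downarrow}t=\{0,\dots,t\}$, and abbreviate $[R_{\mathsf{id}}]\langle R_f\rangle\psi$ by $f\{\psi\}$. If $\psi$ denotes ${\downarrow}t$, then $\langle R_f\rangle\psi$ denotes $\{a:a\ge M-f(t)\}$. Therefore
$$f\{\psi\}\text{ denotes }{\downarrow}f(t).\tag{4}$$

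Define formulas $G_j(Y)$ by $G_0(Y)=\mathsf{in}\{Y\}$ and
$$G_j(Y)=\begin{cases}
\mathsf{lo}_j\big\{\mu Z_j.\ \mathsf{lo}_j\{Y\}\vee\big(\mathsf{hi}_j\{Y\}\wedge G_{j-1}(\mathsf{succ}\{Z_j\})\big)\big\}&\text{if }d-j\text{ is even},\\[3pt]
\mathsf{hi}_j\big\{\nu Z_j.\ \mathsf{hi}_j\{Y\}\wedge\big(\mathsf{lo}_j\{Y\}\vee G_{j-1}(\mathsf{pred}\{Z_j\})\big)\big\}&\text{if }d-j\text{ is odd}.
\end{cases}$$
Let $W_d=G_d(\mathsf{pred}\{\top\})$. This is a closed formula of the modal μ-calculus with $d$ fixpoint operators. Giving $Z_j$ rank $j$ shows that it is in $\Sigma_d$.

**Example 13.** Let $d=n=2$ and $w=0110$, so that $M=8$ and $T_{2,2}(w)=(0\vee1)\wedge(1\vee0)$. The outer fixpoint passes through ${\downarrow}0$, ${\downarrow}4$ and ${\downarrow}8$. In the last of these steps, the inner fixpoint scans the block $[4,8]$ from the right. It drops from ${\downarrow}8$ to ${\downarrow}6$ because $w_3=0$, and stays there because $w_2=1$. Then $\mathsf{hi}_1$ rounds $6$ up to $8$.

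**Lemma 14.** *We have $\llbracket W_d\rrbracket^{\mathbb B_w}=L$ iff $T_{d,n}(w)=1$.*

*Proof.* Put $g_j(t)=t$ if $b_j$ divides $t$. Otherwise $t$ is interior to a $j$-block, and we let $g_j(t)$ be its right end if the block is true and its left end if it is false. We show by induction that $G_j$ maps ${\downarrow}t$ to ${\downarrow}g_j(t)$. For $j=0$ this is (4). For $j\ge1$, put $p=\mathsf{lo}_j(t)$, $q=\mathsf{hi}_j(t)$ and $b=b_{j-1}\ge2$.

*Case $d-j$ even.* The body of the fixpoint maps ${\downarrow}z$ to ${\downarrow}h(z)$, where
$$h(z)=\max\big(p,\min(q,g_{j-1}(\mathsf{succ}(z)))\big).$$
We have $h(q)=q$. For a multiple $z$ of $b$ with $p\le z<q$, we have $h(z)=z+b$ if the block $[z,z+b]$ is true, and $h(z)=z$ otherwise.

Let $z^*$ be the left end of the first false $(j-1)$-block inside $[p,q]$, or $q$ if there is none. Then ${\downarrow}z^*$ is a fixpoint. Every fixpoint contains ${\downarrow}p$, and if it contains ${\downarrow}z$ then it contains ${\downarrow}h(z)$. So ${\downarrow}z^*$ is the least fixpoint. Finally, $\mathsf{lo}_j(z^*)$ is $q$ if all $(j-1)$-blocks inside $[p,q]$ are true, and $p$ otherwise. This equals $g_j(t)$, also when $p=q$.

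*Case $d-j$ odd.* Now $h(z)=\min\big(q,\max(p,g_{j-1}(\mathsf{pred}(z)))\big)$, and $h(p)=p$. For a multiple $z$ of $b$ with $p<z\le q$, we have $h(z)=z$ if $[z-b,z]$ is true, and $h(z)=z-b$ otherwise.

Let $z^*$ be the right end of the last true $(j-1)$-block inside $[p,q]$, or $p$ if there is none. Every fixpoint is contained in ${\downarrow}q$, and if it is contained in ${\downarrow}z$ then it is contained in ${\downarrow}h(z)$. So the greatest fixpoint is ${\downarrow}z^*$, and $\mathsf{hi}_j(z^*)=g_j(t)$.

Thus $W_d$ denotes ${\downarrow}g_d(M-1)$, which is $L$ if $T_{d,n}(w)=1$ and $\{0\}$ otherwise. ∎

**Theorem 15.** *The sentence $\forall x\,W_d(x)$ is not equivalent on finite structures to any $\Pi_d$ sentence of MLFP.*

*Proof.* Suppose that it is equivalent to $\varphi\in\Pi_d$, and take $r$ and $\psi$ from Theorem 9. For each $w$, let $\mathbb A_w$ be an $r$-generic cover of $\mathbb B_w$. By Lemma 14, Lemma 8 and Theorem 9,
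$$T_{d,n}(w)=1\iff\mathbb A_w\models\forall x\,W_d(x)\iff\mathbb A_w\models\varphi\iff\llbracket\psi\rrbracket^{\mathbb B_w}=L.$$
By Theorem 12, the set $\{T_{d,n}:n\ge2\}$ is in $\mathrm{OR}_d$. This contradicts Corollary 5. ∎

## 7 Reduction to Graphs

The vocabulary $R_1,\dots,R_m$ of $W_d$ grows with $d$. We now replace it by a single relation $E$.

Let $I$ be a finite set and let $\varepsilon=(\varepsilon_{ij}(x,y))_{i,j\in I}$ be quantifier-free formulas. For a structure $\mathbb A$, let $\mathbb A^\varepsilon$ be the directed graph on $A\times I$ with an edge from $(a,i)$ to $(b,j)$ iff $\mathbb A\models\varepsilon_{ij}(a,b)$.

**Lemma 16.** *For every $\Pi_d$ sentence $\varphi$ of MLFP over $\{E\}$ there is a $\Pi_d$ sentence $\varphi^\varepsilon$ of MLFP such that $\mathbb A^\varepsilon\models\varphi$ iff $\mathbb A\models\varphi^\varepsilon$, for all $\mathbb A$.*

*Proof.* We translate each subformula relative to a map $\iota$ from the first-order variables in scope to $I$. The atom $E(u,v)$ becomes $\varepsilon_{\iota(u)\iota(v)}(u,v)$. The atom $u=v$ is kept if $\iota(u)=\iota(v)$, and becomes $\bot$ otherwise. Negated atoms are treated accordingly. A quantifier over $z$ is accompanied by a disjunction or conjunction over the choices of $\iota(z)$.

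A subset of $A\times I$ is an $I$-tuple of subsets of $A$. So we replace each set variable $X$ by variables $X^i$ of the same rank, each atom $X(u)$ by $X^{\iota(u)}(u)$, and each equation by $|I|$ equations of the same system. This preserves the semantics, (R1) and (R2). ∎

**Theorem 17.** *Let $d\ge1$.*

1. *There is a closed $\Sigma_d$ formula $W'_d$ of the modal μ-calculus over $\{E\}$ such that $\forall x\,W'_d(x)$ is not equivalent on finite directed graphs to any $\Pi_d$ sentence of MLFP.*
2. *There is a parameter-free $\Sigma_d$ sentence of MLFP that is not equivalent on finite simple undirected graphs to any $\Pi_d$ sentence of MLFP.*

*In particular, the alternation hierarchy of MLFP is strict on both classes.*

*Proof.* In each case we give an encoding $\mathbb A\mapsto\mathbb A^\varepsilon$ and a sentence that holds in $\mathbb A^\varepsilon$ iff $\mathbb A\models\forall x\,W_d(x)$. The claim then follows from Lemma 16 and Theorem 15.

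*Directed graphs.* Replace each $a\in A$ by vertices $a_0,\dots,a_m,a'_0,\dots,a'_m$. The edges are:

- $a_i\to a_i$ and $a_i\to a'_i$, for $0\le i\le m$;
- $a'_i\to a'_{i-1}$ and $a_0\to a_i$, for $i\in[m]$;
- $a_i\to b_0$, for $i\in[m]$ and $(a,b)\in R_i^{\mathbb A}$.

Write $\Diamond,\Box$ for $\langle E\rangle,[E]$, and put $\pi_0=\Box\bot$ and $\pi_{j+1}=\Diamond\top\wedge\Box\pi_j$. For $j\le m$, the formula $\pi_j$ holds exactly at the vertices $a'_j$, and $\pi_{m+1}$ holds nowhere. So $s_i=\Diamond\pi_i\wedge\neg\pi_{i+1}$ holds exactly at the vertices $a_i$. Negations of these closed formulas are pushed inwards.

In $W_d$, replace $\langle R_i\rangle\chi$ by $\Diamond(s_i\wedge\Diamond(s_0\wedge\chi))$, and replace $[R_i]\chi$ dually. By induction, the result holds at $a_0$ iff $W_d$ holds at $a$. Let $W'_d$ be its disjunction with $\neg s_0$.

*Undirected graphs.* Replace each $a$ by vertices $a_0,\dots,a_{m+1}$, and give $a_i$ exactly $i+2$ private neighbours of degree one. Join $a_{m+1}$ to each of $a_0,\dots,a_m$. Join $a_i$ to $b_0$ whenever $i\in[m]$ and $(a,b)\in R_i^{\mathbb A}$.

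Call $i$ the *sort* of $a_i$. Each sort is first-order definable by counting neighbours of degree one. Moreover, $(a,b)\in R_i^{\mathbb A}$ iff there is a walk $a_0,u,v,b_0$ with $u$ of sort $m+1$ and $v$ of sort $i$. Relativize $\forall x\,W_d(x)$ to sort $0$ and substitute these definitions for the $R_i$. ∎

## 8 Bounded Arity and Bounded Number of Variables

Fix $k\ge1$. We first show that, without parameters, $k+1$ variables give no use for fixpoints of arity $k+1$. For $k=1$, and without regard to levels, this is a theorem of Grohe, Kreutzer and Schweikardt [10].

**Lemma 18.** *Every $\Pi_d$ sentence of $\mathrm{LFP}^{k+1}$ is equivalent to a parameter-free $\Pi_d$ sentence of arity at most $k$.*

*Proof.* Call a formula *small* if it is parameter-free, has at most $k$ free first-order variables, and binds only relation variables of arity at most $k$. We rewrite each subformula as a positive Boolean combination of literals, atoms $X(\bar u)$ and small formulas. The rewriting introduces no new free variables and preserves (R1) and (R2).

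Atomic and Boolean cases are immediate. A quantified subformula has at most $k$ free variables, so it is small once its body has been rewritten.

Consider $[\sigma_i(X_j\bar x_j\leftarrow\varphi_j)_{j\in J}](\bar u)$, with the bodies already rewritten. Let $\chi_1(\bar y_1),\dots,\chi_q(\bar y_q)$ be the small formulas in these combinations, listed with their free variables. Replace each $\chi_h$ by $Y_h(\bar y_h)$, where $Y_h$ is fresh and has the rank of the $X_j$. Apply Lemma 3, with $\Psi$ defined by the resulting quantifier-free bodies and $\kappa$ defined by the $\chi_h$.

There are no parameters, so the value of $\Psi$ at a tuple depends only on tuples formed from its entries. Hence, for fixed $\bar Y$, the iteration is stable after $|J|(k+1)^{k+1}$ steps. Its result is therefore defined by quantifier-free formulas $\xi_j(\bar x_j)$, positive in all relation variables.

By Lemma 3, the original formula is equivalent to $\xi_i(\bar u)$ with each atom $Y_h(\bar v)$ replaced by
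$$\big[\sigma_h\,(Y_g\bar y_g\leftarrow\chi_g[\bar\xi/\bar X])_{g\in[q]}\big](\bar v).$$
This formula is small. The relation variables of $\bar\xi$ have at least the rank of $\bar X$, so (R1) and (R2) are preserved. ∎

Next we represent the vertices of a directed graph $\mathbb G=(G,E)$ by $k$-element sets. Let $r\ge k$, let $H$ be a finite set with $|H|>r$, and let $\gamma$ map the $k$-element subsets of $H$ to $G$. We call $\gamma$ *$r$-generic* if the following holds: for every $P\subseteq H$ with $|P|\le r$, and every map $f$ from the $(k-1)$-element subsets of $P$ to $G$, there is $a\in H\setminus P$ with $\gamma(T\cup\{a\})=f(T)$ for all $T$. Such a map is onto.

A uniformly random $\gamma$ is $r$-generic with positive probability when $H$ is large. Indeed, the number of pairs $(P,f)$ is polynomial in $|H|$, and the candidates $a$ succeed independently with probability bounded away from $0$.

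Let $\mathbb H_\gamma$ be the structure on $H$ with one $(k+1)$-ary relation $R$. It holds of $(a_0,\dots,a_k)$ iff these elements are distinct and
$$\big(\gamma\{a_0,\dots,a_{k-1}\},\ \gamma\{a_1,\dots,a_k\}\big)\in E.$$

**Lemma 19.** *For every parameter-free $\Pi_d$ sentence $\varphi$ over $\{R\}$ of arity at most $k$, there are $r\ge k$ and a $\Pi_d$ sentence $\varphi'$ of MLFP such that $\mathbb H_\gamma\models\varphi$ iff $\mathbb G\models\varphi'$, for all $\mathbb G$ and all $r$-generic $\gamma$.*

*Proof.* Rename bound variables apart, and let $r\ge k$ bound their number. The *context* of a subformula now consists of the first-order variables bound by the nearest enclosing equation and by the quantifiers between that equation and the subformula. Outside all equations, it consists of the quantified variables in scope. As $\varphi$ is parameter-free, the context contains all free first-order variables.

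An *equality pattern* is an equivalence relation on the positions of a tuple. For a subformula $\chi$ and a pattern $\delta$ on its context, we define an MLFP formula $\chi^\delta$. It has a variable $v_T$ for each set $T$ of $k$ classes of $\delta$, which stands for the $\gamma$-value of the corresponding $k$ elements.

*Literals.* Equalities are decided by $\delta$. An $R$-atom becomes the appropriate atom $E(v_T,v_{T'})$ if its arguments lie in distinct classes, and $\bot$ otherwise. Negated atoms are treated accordingly.

*Quantifiers.* The formula $\exists z\,\chi$ becomes the disjunction, over all extensions $\delta'$ of $\delta$ to $z$, of $\exists\bar v\,\chi^{\delta'}$. If $z$ forms a new class, $\bar v$ lists the $v_T$ such that $T$ contains this class. Otherwise $\bar v$ is empty. This is correct because, by genericity, every choice of values for $\bar v$ is realized by a new element. Universal quantifiers are dual.

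*Relation variables.* We represent $X$ by set variables $X^\delta$ of the same rank, one for each pattern $\delta$ on its positions. Since the arity of $X$ is at most $k$, there are two cases.

- If $\delta$ has $k$ classes, then $X^\delta$ represents the tuples of $k$ distinct elements whose $\gamma$-value is in $X^\delta$.
- If $\delta$ has fewer classes, then $X^\delta$ represents all tuples of pattern $\delta$ if it is non-empty, and no tuples if it is empty.

An atom $X(\bar u)$ whose arguments have pattern $\delta$ becomes $X^\delta(v_T)$ in the first case, where $T$ is the set of their classes. It becomes $\exists v\,X^\delta(v)$ in the second.

*Fixpoints.* An equation $X\bar x\leftarrow\chi$ becomes the equations $X^\delta v\leftarrow\chi^\delta$. Here $v$ is the unique variable $v_T$ if $\delta$ has $k$ classes, and is a dummy variable otherwise. The resulting fixpoint is applied to arguments in the same way as a relation variable. Empty sets represent empty relations, full sets represent full relations, and by induction the representation commutes with one step of the iteration. Hence the fixpoints correspond.

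The translation preserves (R1) and (R2). We let $\varphi'$ be the translation of $\varphi$ for the empty pattern. ∎

**Theorem 20.** *For all $k,d\ge1$, there is a $\Sigma_d$ sentence of $\mathrm{LFP}^{k+1}$, of arity $k$ and over one $(k+1)$-ary relation, that is not equivalent on finite structures to*

1. *any parameter-free $\Pi_d$ sentence of arity at most $k$, or*
2. *any $\Pi_d$ sentence of $\mathrm{LFP}^{k+1}$.*

*Proof.* Fix $k+1$ variables. For a tuple $\bar y=(y_1,\dots,y_k)$ of distinct ones, let $z$ be the remaining variable. Translate the subformulas of $W'_d$ by
$$\begin{aligned}
Z^\circ(\bar y)&=Z(\bar y),\\
(\Diamond\chi)^\circ(\bar y)&=\exists z\,\big(R(\bar y,z)\wedge\chi^\circ(y_2,\dots,y_k,z)\big),\\
(\sigma Z.\chi)^\circ(\bar y)&=[\sigma\,(Z\bar y\leftarrow\chi^\circ(\bar y))](\bar y).
\end{aligned}$$
Boxes are translated dually, and Boolean connectives are kept. Let $\omega$ say that $(W'_d)^\circ(\bar y)$ holds for all tuples of $k$ distinct elements. This is a $\Sigma_d$ sentence of $\mathrm{LFP}^{k+1}$ of arity $k$.

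Let $\gamma$ be $r$-generic, and let $\bar a=(a_1,\dots,a_k)$ have distinct entries. The values $\gamma\{a_2,\dots,a_k,a\}$ with $R(\bar a,a)$ are exactly the $E$-successors of $\gamma\{a_1,\dots,a_k\}$. By induction on formulas and stages, $(W'_d)^\circ$ holds at $\bar a$ iff $W'_d$ holds at $\gamma\{a_1,\dots,a_k\}$. Since $\gamma$ is onto,
$$\mathbb H_\gamma\models\omega\iff\mathbb G\models\forall x\,W'_d(x).$$

If $\omega$ were equivalent to a sentence as in item 1, Lemma 19 would give a $\Pi_d$ sentence of MLFP equivalent to $\forall x\,W'_d(x)$. This contradicts Theorem 17. Item 2 follows by Lemma 18. ∎

## 9 Conclusion

The alternation hierarchy of MLFP is strict on finite graphs, even with parameters and simultaneous fixpoints, and the modal μ-calculus already separates its levels (Theorem 17). For parameter-free LFP, strictness holds at every arity $k\ge1$ and for every number of variables $k\ge2$ (Theorem 20).

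Two cases remain open. The first is arity $k\ge2$ *with* parameters. Lemma 19 relies on each tuple of a fixpoint relation determining at most one value of $\gamma$, and this fails once its entries can be combined with parameters. The second is MLFP on structures with a built-in linear order or arithmetic. Our covers are unordered, and the extension property (G2) cannot hold for a finite linear order.
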